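# A Direct Construction of the Néron Models of Brosnan, Pearlstein and Saito

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Brosnan, Pearlstein and Saito on Néron models of intermediate Jacobians without mixed Hodge modules and without gluing. The model is defined in one step: its fiber at a point consists of the germs of admissible normal functions, modulo those having a lifting that tends to zero. The classical theorem of the fixed part then determines the fibers.

## Introduction

Consider a complex manifold $S$ carrying a polarizable variation of $\mathbf Z$-Hodge structure $\mathbf H=((\mathcal L,F),L_{\mathbf Z})$ of weight $w<0$, with $L_{\mathbf Z}$ torsion-free. Write $J_S(\mathbf H)$ for its family of intermediate Jacobians. Fix a partial compactification $j:S\to\overline S$, that is, a reduced analytic space in which $S$ is dense and Zariski-open. Fix also any Whitney stratification $\{S_\alpha\}$ of $\overline S$ having $S$ as a stratum, and put $H_s=(j_*L_{\mathbf Z})_s$. The following result is due to Brosnan, Pearlstein and Saito [3].

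**Theorem.** *The family $J_S(\mathbf H)$ extends to a commutative topological group $J_{\overline S}(\mathbf H)$ over $\overline S$ with the following properties.*

(i) *Each admissible normal function on $S$ has exactly one extension to a continuous section of $J_{\overline S}(\mathbf H)$. This section is holomorphic over every stratum.*

(ii) *There is an exact sequence of topological groups over $\overline S$*
$$0\to J_{\overline S}(\mathbf H)^0\to J_{\overline S}(\mathbf H)\to G\to 0,$$
*where $G_s\subset(R^1j_*L_{\mathbf Z})_s$ is the discrete group of classes of germs of admissible normal functions.*

(iii) *Each $H_s$ has a canonical mixed Hodge structure, and $J_{\overline S}(\mathbf H)^0_s$ is the connected group $J(H_s)=H_{s,\mathbf C}/(F^0+H_s)$. Over each stratum $S_\alpha$, the space $J_{\overline S}(\mathbf H)^0$ is a complex Lie group over $S_\alpha$.*

Over curves, such models come from the work of Zucker [19], Clemens [6], Saito [13], and Green, Griffiths and Kerr [8]. The proof in [3] uses mixed Hodge modules on analytic spaces to obtain the $H_s$, their variation along strata, and the boundary values of normal functions. It then topologizes the identity component in several stages, proves continuity by restricting to diagonal curves, and attaches the other components by induction on the strata. Different models over smooth $\overline S$ were later constructed by Schnell [16], again with Hodge modules, and by Kato, Nakayama and Usui [11], with log geometry.

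We keep from [3] the use of a resolution and a finite covering. They give a seminorm on germs of normal functions, and we divide by the germs of seminorm zero. Continuity of the group law, extension of normal functions, and assertion (ii) are then formal. For (iii) we need only the degeneration theory of pure variations [15], [4] and the theorem of the fixed part [17]. We also prove the uniqueness in (i), which is stated without a separate argument in [3].

Section 1 studies flat sections near a compact boundary divisor. Section 2 defines the model and proves the Theorem.

## 1. Normal Functions and Flat Sections

**1.1. Admissible normal functions.** Admissibility of a graded-polarizable variation of mixed Hodge structure is tested on holomorphic maps $(\Delta,\Delta^*)\to(\overline S,S)$ along which the monodromy is unipotent [10], [17]. There are two conditions. The filtration $F$ must extend to the Deligne extension with all $\mathrm{Gr}_F^p\mathrm{Gr}^W_k$ locally free, and the monodromy filtration relative to $W$ must exist.

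A normal function $\nu$ is a horizontal holomorphic section of $J_S(\mathbf H)$. It amounts to an extension of variations $0\to\mathbf H\to\mathbf H'\to\mathbf Z_S\to0$, and is admissible when $\mathbf H'$ is [13]. The normal functions on $U\cap S$ that are admissible with respect to $U$, for $U\subset\overline S$ open, form a sheaf of abelian groups $\mathcal N$.

A *lifting* of $\nu$ is a holomorphic section of $\mathcal L/F^0$ mapping to $\nu$. Locally the liftings are the differences $\sigma-e$, where $\sigma\in F^0\mathcal L'$ and $e\in L'_{\mathbf Z}$ both project to $1$. They form an $L_{\mathbf Z}$-torsor, whose class defines the cohomological invariant
$$\gamma:\mathcal N\to R^1j_*L_{\mathbf Z}.$$
Thus $\gamma_s(\nu)=0$ exactly when $\nu$ has a lifting *near $s$*, meaning on $U\cap S$ for a neighborhood $U$ of $s$. Two such liftings differ by an element of $H_s$.

Every $u\in H_{s,\mathbf C}$ is a lifting of a germ $[u]\in\mathcal N_s$. Indeed, the corresponding extension splits over $\mathbf C$, and both admissibility conditions can be tested over $\mathbf C$.

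**1.2. Limit mixed Hodge structures.** For the rest of this section, $\mathbf H$ is given on the complement of a simple normal crossing divisor $D$ in a manifold $Y$, and has unipotent local monodromies. Let $\widehat{\mathcal L}$ be its Deligne extension, and $K$ the direct image of $L_{\mathbf Z}$ on $Y$.

Near $y\in Y$ write $D=\{z_1\cdots z_r=0\}$, with coordinates centered at $y$. Let $\psi_y$ be the group of multivalued sections of $L_{\mathbf Z}$. Let $N_i$ be the logarithms of the monodromies, with signs such that the sections
$$\exp\Big(\sum_i\frac{\log z_i}{2\pi\sqrt{-1}}N_i\Big)u\qquad(u\in\psi_y)$$
are single-valued. These sections trivialize $\widehat{\mathcal L}$. Evaluation at $y$ identifies $K_{y,\mathbf C}$ with $\bigcap_i\operatorname{Ker}N_i\subset\psi_{y,\mathbf C}=\widehat{\mathcal L}(y)$. Let $M(y)$ be the monodromy filtration of $N=\sum N_i$, centered at $w$.

Besides the strictness of morphisms of mixed Hodge structures, we use three classical results.

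(a) ([15], 4.12 and 6.16.) The filtration $F$ extends to a filtration of $\widehat{\mathcal L}$ by subbundles, and $(\psi_y,F,M(y))$ is a mixed Hodge structure polarized by $N$.

(b) ([4], 3.3.) For all $c_i>0$, the monodromy filtration of $\sum c_iN_i$ is $M(y)$. It is also the monodromy filtration of $\sum c_iN_i$ relative to $M(y')$, for any $y'$ near $y$. Each $N_i$ is a morphism of type $(-1,-1)$.

(c) (Theorem of the fixed part, [17], 4.19.) The global flat sections of an admissible variation on a smooth quasi-projective variety carry a mixed Hodge structure for which evaluation at any point is a morphism. (The general case follows from that of curves by the Lefschetz theorem for $\pi_1$.)

Put $\widehat{\mathcal V}=\widehat{\mathcal L}/F^0$. By (a) and (b), $K_y$ is a mixed Hodge structure of weights $\le w<0$. Hence
$$K_{y,\mathbf R}\cap F^0=0.\tag{1.2.1}$$
For $y'$ near $y$ we have $K_y\subset K_{y'}$, and, with rational coefficients,
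$$K_y\cap M_kK_{y'}\subset M_kK_y.\tag{1.2.2}$$
This holds because, by (b), $N$ is injective on $\mathrm{Gr}^{M(y)}_l\,M(y')_k$ for $l>k$.

The filtered bundle $(\widehat{\mathcal L},F)$ is compatible with pull-back by any map $g:(Y',D')\to(Y,D)$ of such pairs with $g^{-1}(D)=D'$. The operator $N$ at $y'\in Y'$ is a positive combination of the $N_i$ at $g(y')$. So (b) gives an injective morphism of mixed Hodge structures
$$K_{g(y')}\hookrightarrow K_{y'}.\tag{1.2.3}$$

**1.3. Boundary values of liftings.** Let $a$ be a lifting on $Y\setminus D$ of an admissible normal function. Then $a$ extends to a holomorphic section of $\widehat{\mathcal V}$. Indeed, on a disk transversal to $D$ we have $a=\sigma-e$ with $e$ single-valued, and admissibility lets us take $\sigma$ in the Deligne extension. So the negative Laurent coefficients of $a$ vanish along the smooth part of $D$, and Hartogs' theorem applies.

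Let $\tilde a\in\widehat{\mathcal L}$ represent $a$ locally. Taking residues in the horizontality condition gives $N_i\tilde a(y)\in F^{-1}$ for all $i$. Strictness of $(N_i)_i:\psi_y\to\bigoplus_i\psi_y(-1)$ then yields
$$a(y)\in K_{y,\mathbf C}/F^0\subset\widehat{\mathcal V}(y).\tag{1.3.1}$$
In one variable this is the basic observation of [8].

Set $K'=K\oplus\mathbf Ze$, with $e$ of weight $0$. Filter $\widehat{\mathcal L}\oplus\mathcal Oe$ by adding $\mathcal O(e+\tilde a)$ to $F^p\widehat{\mathcal L}$ for $p\le0$. By (1.3.1), the induced filtration makes $K'_y$ a mixed Hodge structure, an extension of $\mathbf Z$ by $K_y$. Clearly (1.2.2) holds for $K'$ too.

The variation $K$ along the boundary is a familiar object, see for instance [1]. We check the property that we need.

**1.4. Lemma.** *Let $E$ be a component of $D$, and $E^\circ=E\setminus\operatorname{Sing}D$. Then $K|_{E^\circ}$ and $K'|_{E^\circ}$ are variations of mixed Hodge structure, admissible with respect to $E$.*

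*Proof.* Let $E=\{z_1=0\}$ near $y$. The Deligne extension of $K|_{E^\circ}$ is $\operatorname{Ker}N_1\subset\widehat{\mathcal L}|_E$, with weight filtration $M_{w-l}=N_1^l(\operatorname{Ker}N_1^{l+1})$. Griffiths transversality is inherited from $\widehat{\mathcal L}$.

Suppose a map of filtered bundles has constant rank and is strict on every fiber. Its ranks on the $\mathrm{Gr}_F^p$ are lower semicontinuous with constant sum, hence constant. So $F$ filters its kernel and image by subbundles. Applying this to $N_1^{l+1}$, and then to $N_1^l$ on $\operatorname{Ker}N_1^{l+1}$, we find that the $\mathrm{Gr}_F^p\mathrm{Gr}^M_k$ are locally free on $E$.

By the Lefschetz decomposition, the $\mathrm{Gr}^M_kK$ are direct summands of the graded pieces of the monodromy filtration of $N_1$, compatibly with all the $N_i$. They are therefore polarized by (a). By (b), $M(y)$ induces on $\operatorname{Ker}N_1$ the relative monodromy filtration for any test disk in $E$ centered at $y$. Here strictness ensures that $M(y)$ induces a single filtration on each of these subquotients of $\psi_y$.

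For $K'$ the local system splits, so the relative monodromy filtration exists. The condition on $F$ holds because $a|_E$ is a holomorphic section of $\operatorname{Ker}N_1/F^0$, by (1.3.1). ∎

**1.5. Proposition.** *Let $Z$ be a finite union of projective components of $D$. Then $\Gamma(Z,K)$ has a mixed Hodge structure for which all the maps $\Gamma(Z,K)\to K_y$ $(y\in Z)$ are morphisms. For $a$ as in (1.3), there is $u\in\Gamma(Z,K)_{\mathbf C}$ with $a(y)=u(y)$ in $\widehat{\mathcal V}(y)$ for all $y\in Z$.*

*Proof.* Let $E$ be a component of $Z$. The local fundamental group of $Y\setminus D$ at any point of $E$ is carried by a torus arbitrarily close to $E^\circ$. Hence
$$\Gamma(E,K)=\Gamma(E^\circ,K).\tag{1.5.1}$$
By (1.4) and (c), this group is a mixed Hodge structure, and its map to $K_y$ is a morphism for $y\in E^\circ$. The same then holds for every $y\in E$: the map preserves $F$ by continuity, and $M$ by (1.2.2).

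A section of $K$ over a connected set is determined by one germ. So $\Gamma(Z,K)$ is the kernel of the difference morphism
$$\bigoplus_E\Gamma(E,K)\to\bigoplus_yK_y,$$
with one point $y$ for each connected component of each intersection $E\cap E'$. This proves the first assertion.

The same argument applies to $K'$. The morphism $\Gamma(Z,K')\to\Gamma(Z,\mathbf Z)$ is surjective, so by strictness $1$ is the image of some $e+u\in F^0$. This means that $u(y)-\tilde a(y)\in F^0$ for all $y\in Z$. ∎

## 2. Néron Models

**2.1. Seminorms.** A *chart* over an open set $U\subset\overline S$ is a proper surjective holomorphic map $f:Y\to U$ from a manifold such that:

- $D=f^{-1}(U\setminus S)$ is a simple normal crossing divisor;
- $f$ is a finite unramified covering over $U\cap S$;
- $f^*\mathbf H$ has unipotent local monodromies.

The chart is *adapted* to $s\in U\setminus S$ if the covering is Galois, its group $\Pi$ acts on $Y$, and $Z=f^{-1}(s)$ is a union of projective components of $D$.

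Adapted charts exist. The Galois covering of $S$ that parametrizes bases of $L_{\mathbf Z}/3L_{\mathbf Z}$ extends to a normal finite covering of $\overline S$ [7]. Apply functorial resolution to it, and principalize the product of the ideals of $\overline S\setminus S$ and of $s$, see [2], [18]. Near $s$ this is a finite sequence of equivariant blow-ups, so the fiber is projective. The local monodromies are quasi-unipotent ([15], 4.5) and trivial modulo $3$, hence unipotent by Serre's lemma.

Choose a chart and a Hermitian metric on $\widehat{\mathcal V}$. If $a$ is a lifting near $s$ of an admissible normal function, then by (1.3) we may put
$$\|a\|_s=\max_{y\in f^{-1}(s)}|a(y)|.$$
This is upper semicontinuous in $s$, since $f$ is proper. For $\nu\in\mathcal N_s$ put
$$|\nu|_s=\inf\{\,\|a\|_s : a\text{ is a lifting of }\nu\text{ near }s\,\}\in[0,\infty].\tag{2.1.1}$$
Then $|\nu|_s$ is symmetric and subadditive in $\nu$, and upper semicontinuous in $s$. It is finite exactly when $\gamma_s(\nu)=0$.

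Locally any two charts are dominated by a third, obtained by resolving the closure of their fiber product over $S$. As $\widehat{\mathcal V}$ is compatible with pull-back, a change of chart or metric alters these seminorms only by locally bounded factors. The following construction is therefore independent of all choices.

**2.2. Néron models.** Define
$$J_s=\mathcal N_s/\{\nu:|\nu|_s=0\},\qquad J=J_{\overline S}(\mathbf H)=\coprod_{s\in\overline S}J_s,$$
and write $\nu(s)$ for the class of $\nu$ in $J_s$. Give $J$ the topology generated by the tubes
$$B(\nu,U,\varepsilon)=\{\,x\in J_t : t\in U,\ |x-\nu(t)|_t<\varepsilon\,\},$$
where $U$ carries a chart, $\nu\in\mathcal N(U)$ and $0<\varepsilon<\infty$. This imitates the usual passage from sheaves to upper semicontinuous bundles of Banach spaces, compare [9].

By semicontinuity and the triangle inequality, a tube containing $\mu(s)$ contains a tube around $\mu$ over a neighborhood of $s$. So the tubes around $\mu$ form a neighborhood basis at $\mu(s)$. It follows that the projection $J\to\overline S$ is continuous, and that *every admissible normal function $\nu$ gives a continuous section $t\mapsto\nu(t)$*. Subtraction is continuous because
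$$B(\nu,U,\varepsilon)-B(\mu,U,\varepsilon)\subset B(\nu-\mu,U,2\varepsilon).$$
Thus $J$ is a topological group over $\overline S$.

Let $G$ be the étale space of the subsheaf $\gamma(\mathcal N)\subset R^1j_*L_{\mathbf Z}$. Its fibers are discrete. The invariant $\gamma$ induces a surjection $J\to G$ that maps $B(\nu,U,\varepsilon)$ onto the basic open set $\{\gamma_t(\nu):t\in U\}$. This surjection is therefore continuous and open. Its kernel $J^0=J_{\overline S}(\mathbf H)^0$ is open in $J$, and we have proved (ii).

**2.3. Identity components.** For every $s\in\overline S$ we claim the following.

(2.3.1) *There is a mixed Hodge structure on $H_s$ such that $H_s\to K_y$ is a morphism for every chart and every $y$ over $s$.*

(2.3.2) *For each lifting $a$ near $s$ of an admissible normal function, there is $u\in H_{s,\mathbf C}$ with $\|a-u\|_s=0$.*

Both are clear for $s\in S$. Otherwise take an adapted chart. By properness $H_s=\Gamma(Z,K)^\Pi$. Proposition (1.5) gives both claims for this chart, after averaging $u$ over $\Pi$. To pass to another chart, dominate the two by a third and use the strictness of the injections (1.2.3).

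Finitely many of the maps $H_s\to K_y$ are jointly injective. By strictness, the structure in (2.3.1) is unique, and $\|u\|_s=0$ if and only if $u\in F^0H_{s,\mathbf C}$. Thus $\|\cdot\|_s$ is a norm on $H_{s,\mathbf C}/F^0$. By (1.2.1), $H_{s,\mathbf R}$ injects into this space, so $H_s$ is a discrete subgroup of it.

The map $H_{s,\mathbf C}\to J^0_s$ sending $u$ to $[u](s)$ is surjective by (2.3.2). By (2.1.1), $|[u]|_s$ is the distance from $u$ to $H_s$ in $H_{s,\mathbf C}/F^0$. Hence the kernel is $F^0+H_s$, and
$$J^0_s=J(H_s).$$

**2.4. Theorem.** *The restrictions of $J^0$ and $J$ to a stratum $S_\alpha$ are complex Lie groups over $S_\alpha$, and admissible normal functions give holomorphic sections of $J|_{S_\alpha}$. Over $S$ one recovers $J_S(\mathbf H)$.*

*Proof.* By local topological triviality [12], each point of $S_\alpha$ has a small neighborhood $U$ that is, as a stratified space, the product of a ball $T=U\cap S_\alpha$ and a cone. Then $V=\Gamma(U\cap S,L_{\mathbf Z})$ equals $H_t$ for all $t\in T$. Take a chart $f:Y\to U$.

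The connected components of $U\cap S$ split $V$ into summands and $Y$ into disjoint open pieces, each of whose images contains $T$. For $y$ in one piece, $V\to K_y$ is injective on the corresponding summand and kills the others. So the summands are mixed Hodge substructures of every $H_t$, and can be treated separately. We may thus assume that $V\to K_y$ is injective for all $y$ in the reduced space $P=f^{-1}(T)$. By strictness, the filtrations $F_y$ and $M_y$ induced by $K_y$ on $V$ are those of $H_{f(y)}$.

We first show that $\dim F^p_y$ is locally constant. Hodge symmetry gives
$$2\sum_pp\,\dim\mathrm{Gr}_{F_y}^pV=\sum_kk\,\dim\mathrm{Gr}^{M_y}_kV.$$
Replace $y$ by a nearby point of $P$. No $\dim F^p_y$ increases, since $F^p_y$ is the kernel at $y$ of the bundle map $V\otimes\mathcal O_P\to(\widehat{\mathcal L}/F^p)|_P$. If one of these dimensions decreased, so would the left side. But the right side cannot decrease, by (1.2.2).

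Consequently $y\mapsto F^0_y$ is a holomorphic map from $P$ to the Grassmannian of $V_{\mathbf C}$, and it factors through $T$. Any map from $T$ to a manifold whose composite with $P\to T$ is holomorphic is itself holomorphic. Indeed, it is continuous because $P\to T$ is proper and surjective, its graph is analytic by Remmert's theorem, and $T$ is smooth. So the spaces $H_{t,\mathbf C}/F^0$ form a holomorphic vector bundle $\mathcal V_T$, whose pull-back to $P$ is a subbundle of $\widehat{\mathcal V}|_P$.

Since $V_{\mathbf R}$ injects into each fiber, $\mathcal V_T/V=J^0|_T$ is a complex Lie group over $T$. By properness, the norms $\|\cdot\|_t$ are locally equivalent to a Hermitian metric on $\mathcal V_T$. Hence the tubes around the sections $[u]$, $u\in V_{\mathbf C}$, induce the manifold topology. For $S_\alpha=S$ this group is $J_S(\mathbf H)$.

By (2.3.2), a lifting $a$ defines a section of $\mathcal V_T$. Its pull-back is $a|_P$, so it is holomorphic. Finally, $J$ is covered by the open sets $\nu+J^0$, with $\nu$ a local section of $\mathcal N$. Where two of them meet, $\nu-\nu'$ has a lifting. The transition maps over $S_\alpha$ are thus translations by holomorphic sections, which proves the assertions about $J$. ∎

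Only the uniqueness in (i) remains. It needs the following estimate, which is a special case of [14], Cor. 2.7. We give a short proof by the rescaling method of [15] and [5].

**2.5. Lemma.** *In (1.2), let $(Y,D)=(\Delta,0)$ and fix a Hermitian metric on $\widehat{\mathcal V}$. There is $c>0$ such that, for all small $z\ne0$, every nonzero element of $L_{\mathbf Z,z}$ has length at least $c$ in $\widehat{\mathcal V}(z)$.*

*Proof.* Identify $\psi_{0,\mathbf C}$ with $\mathrm{Gr}^M\psi_{0,\mathbf C}$ by Deligne's bigrading, which respects $F$ and $N$. Choose a norm making the bigrading orthogonal. Write $z=e^{2\pi i(\xi+i\eta)}$. A nonzero integral vector $h$, lying in $M_k$ but not in $M_{k-1}$, has coordinates $v=e^{-(\xi+i\eta)N}h$ in $\widehat{\mathcal L}(z)$. Let $g$ act on the part of weight $l$ by $\eta^{(l-k)/2}$. Then $gNg^{-1}=N/\eta$, so $gv\in e^{-iN}g\,\psi_{0,\mathbf R}$.

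The subspace $\psi_{0,\mathbf R}$ is the image of $\mathrm{Gr}^M\psi_{0,\mathbf R}$ under an operator $1+A$, where $A$ lowers weights. Hence $g\psi_{0,\mathbf R}$ tends to $\mathrm{Gr}^M\psi_{0,\mathbf R}$ as $\eta\to\infty$. Now $e^{iN}F$ is a pure Hodge structure of weight $w<0$ on $\mathrm{Gr}^M\psi_0$ ([5], 3.12), so $e^{-iN}\mathrm{Gr}^M\psi_{0,\mathbf R}\cap F^0=0$. For large $\eta$ we obtain, with constants independent of $h$ and $z$,
$$|gv|\le C\operatorname{dist}(gv,F^0)\le C\operatorname{dist}(v,F^0)\le C\operatorname{dist}(v,F^0(z))+C'|z|\,|v|.$$
The middle inequality holds because $v\in M_k$, where $g$ enlarges no bigraded component.

We have $|z|=e^{-2\pi\eta}$ and $|v|\le\eta^m|gv|$ for a fixed $m$. So the last term is at most $|gv|/2$ for large $\eta$, and $|gv|\le2C\operatorname{dist}(v,F^0(z))$. Finally, the component of weight $k$ of $gv$ is the class of $h$ in $\mathrm{Gr}^M_k$. This is a nonzero lattice vector, so $|gv|$ is bounded below. ∎

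**2.6. Theorem.** *A continuous section of $J$ that vanishes over $S$ is zero.*

*Proof.* Let $\nu(s)$ be its value at a point $s\notin S$. By continuity, $|\nu|_t\to0$ as $t\to s$ in $S$. Take a chart adapted to $s$. At each $y\in Z$ there is at most one germ of a lifting of $f^*\nu$ that vanishes at $y$, by (1.2.1). We construct these germs and show that they fit together.

Let $E$ be a component of $Z$, and $\Delta$ a small disk transversal to $E$ at $y\in E^\circ$. By (2.5), at each point of $\Delta^*$ the value of $\nu$ has a unique representative of length less than $c/2$. These representatives form a single-valued holomorphic lifting on $\Delta^*$ that tends to $0$. Since $\Delta^*$ carries the local fundamental group, it continues to a lifting $a_y$ near $y$. By (1.3), $a_y$ is holomorphic at $y$, and $a_y(y)=0$.

For $y'\in E^\circ$ near $y$, the vector $a_y(y')=(a_y-a_{y'})(y')$ lies in the lattice $K_{y'}=K_y$. By (1.2.1), the nonzero vectors of this lattice stay uniformly away from $0$ as $y'\to y$. Hence $a_y(y')=0$ for $y'$ close to $y$, and $a_y=a_{y'}$.

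The $a_y$ therefore form one lifting along $E^\circ$. It extends along $E$ for the same reason as in (1.5.1), and vanishes on $E$ by (1.3) and continuity. By uniqueness of the germs, the liftings for the various $E$ agree where they meet and are $\Pi$-invariant. They descend to a lifting $a$ of $\nu$ near $s$ with $\|a\|_s=0$. Thus $\nu(s)=0$. ∎

Together with (2.2)–(2.4), this proves the Theorem.

**2.7. Remarks.** (i) The mixed Hodge structure on $H_s$ used in [3] is compatible with pull-back to charts, so it is the one in (2.3.1). The groups $J(H_s)$, their complex structure along the strata, and $G$ are therefore those of [3].

(ii) Suppose that $\overline S$ is smooth, the boundary has normal crossings, and the local monodromies are unipotent. Then $J^0$ has the topology induced from the Zucker extension, as in [8] and [3]. In general, compactness of the fibers of a chart shows that every open set of [3] is a union of tubes. So the continuity proved in (2.2) implies the continuity asserted there. We do not claim that the two topologies always coincide, and the Theorem does not require it.
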